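\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Nn}{\mathrm{N}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gap}{\mathrm{gap}}
\let\sm=\smallsetminus
\let\vn=\varnothing
\let\theta=\vartheta

\begin{document}

\title{A conjecture of Bir\'o, F\"uredi, and Jahanbekam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q(n,\chi)$ be the least clique number of a graph with $n$ vertices and
chromatic number $\chi$. For $\chi\ge (n+3)/2$ Bir\'o, F\"uredi, and Jahanbekam
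expressed $Q(n,\chi)$ through a minimisation problem over collections of Ramsey
graphs. They conjectured that a single Ramsey graph attains the minimum unless
$n-\chi=4$. We prove this conjecture and determine $Q(n,\chi)$ in terms of one
inverse Ramsey number whenever $\chi>n/2$ and $n-\chi\ne 4$. The main step is a
way of gluing two triangle-free graphs, which yields
$R(3,s+t)\ge R(3,s+1)+R(3,t+1)-2$ for all $s,t\ge 2$ except $s=t=2$.
It also follows that $10$ is the only Ramsey-perfect number, as predicted by
Gy\'arf\'as, Seb\H o, and Trotignon.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph whose chromatic number is close to its order has to contain a large
clique. The quantitative study of this phenomenon was begun by Bir\'o~\cite{Biro}
and concerns the function
\[
	Q(n,\chi)=\min\bigl\{\omega(G)\colon |V(G)|=n \text{ and } \chi(G)=\chi\bigr\}\,.
\]
In this article we deal with the range $\chi>n/2$. For results on smaller values
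of $\chi$ we refer to Liu~\cite{Liu}.

In our range the problem is governed by the Ramsey numbers $R(3,\ell)$.
Let $\gF(n,s)$ be the class of triangle-free graphs on $n$ vertices with
independence number at most $s$, and put
\[
	r(s)=\max\{n\colon \gF(n,s)\ne\vn\}=R(3,s+1)-1\,,
	\qquad
	h(n)=\min\{s\colon n\le r(s)\}\,.
\]
So $h(n)$ is the least independence number of a triangle-free graph of order $n$.
The only Ramsey numbers that enter our proofs are $r(1)=2$, $r(2)=5$, $r(3)=8$,
and $r(4)=13$ (see~\cite{GG}).

There is a natural way to obtain upper bounds on $Q(n,n-k)$. Write
$k=k_1+\dots+k_m$, take disjoint triangle-free graphs of orders $2k_i+1$ whose
independence numbers are $h(2k_i+1)$, add isolated vertices until the order
is $n$, and pass to the complement. This leads to the quantity
\begin{equation}\label{eq:q}
	q(k)=\min\Bigl\{\sum_{i=1}^m\bigl(h(2k_i+1)-1\bigr)\colon
	k_1,\dots,k_m\ge 1 \text{ and } k_1+\dots+k_m=k\Bigr\}\,,
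\end{equation}
where $m$ is arbitrary and $q(0)=0$. Bir\'o, F\"uredi, and Jahanbekam~\cite{BFJ}
proved
\[
	Q(n,n-k)=n-2k+q(k) \qquad\text{for } n\ge 2k+3\,,
\]
and they showed that the minimum in~\eqref{eq:q} is attained for some $m\le 3$.
For $k=4$ two pentagons are better than any single graph on nine vertices,
since $2(h(5)-1)=2$ and $h(9)-1=3$. They expected this to be the only accident
of its kind.

\begin{conj}[Bir\'o, F\"uredi, and Jahanbekam]\label{c:1}
	For every $k\ne 4$ we have
	\[
		q(k)=h(2k+1)-1\,.
	\]
\end{conj}

Our main result confirms this and extends the formula for $Q(n,n-k)$ to the
whole range $\chi>n/2$.

\begin{thm}\label{th:main}
	Conjecture~\ref{c:1} is true. Moreover, if $k\ge 0$, $k\ne 4$, and
	$n\ge 2k+1$, then
	\[
		Q(n,n-k)=n-2k-1+h(2k+1)\,.
	\]
\end{thm}

To merge two terms of~\eqref{eq:q} one has to turn two triangle-free graphs into
a single one, lowering the sum of the independence numbers by one while giving up
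only one vertex. Since almost all Ramsey numbers are unknown, this needs to be
done with hardly any information on the two graphs. The known constructions fall
just short of this goal. Xu, Xie, and Radziszowski~\cite{XXR} proved
$r(s+t)\ge r(s)+r(t)+\min\{s,t\}$, which is the tool behind the bound $m\le 3$.
Zhu, Xu, and Radziszowski~\cite[Construction~4]{ZXR} delete one vertex from each
graph and join the two neighbourhoods completely, thereby obtaining
$r(s+t-1)\ge r(s)+r(t)-2$. We show that the second vertex can be saved.

\begin{thm}\label{th:glue}
	If $s,t\ge 2$ and $(s,t)\ne(2,2)$, then $r(s+t-1)\ge r(s)+r(t)-1$, i.e.,
	\[
		R(3,s+t)\ge R(3,s+1)+R(3,t+1)-2\,.
	\]
\end{thm}

The inequality fails for $s=t=2$, and because of $R(3,6)=18$ (see~\cite{Rad}) it
holds with equality for $(s,t)=(4,2)$. Its boundary case $t=2$ says
$r(s+1)\ge r(s)+4$ for $s\ge 3$. This should be compared with the bound
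$r(s+1)\ge r(s)+3$ of Burr, Erd\H os, Faudree, and Schelp~\cite{BEFS}, and
with~\cite[Corollary~6]{ZXR}, where four vertices are gained under an additional
hypothesis on the extremal graphs. The main work lies in the case $s,t\ge 3$.

The same obstacle appears in the work of Gy\'arf\'as, Seb\H o, and
Trotignon~\cite{GST} on the chromatic gap. They call $n$ \emph{Ramsey-perfect}
if it is not of the form $R(3,\ell)$ and there are odd numbers $n_1,n_2\ge 5$ with
$n=n_1+n_2$ and $h(n)=h(n_1)+h(n_2)$. Let $\gap_2(n)$ be the maximum of
$\chi(G)-\omega(G)$ over all graphs $G$ on $n$ vertices with $\alpha(G)\le 2$.
It is proved in~\cite{GST} that
\begin{equation}\label{eq:gap}
	\gap_2(n)=\lceil n/2\rceil-h(n)+\varepsilon(n)\,,
\end{equation}
where $\varepsilon(n)=1$ if $n$ is Ramsey-perfect or an even number of the form
$R(3,\ell)$, and $\varepsilon(n)=0$ otherwise. The number $10$ is Ramsey-perfect,
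and the authors of~\cite{GST} believed that there are no further examples.

\begin{cor}\label{cor:gap}
	The only Ramsey-perfect number is $10$. Hence~\eqref{eq:gap} holds with
	$\varepsilon(n)=1$ precisely when $n=10$ or $n$ is an even number of the
	form $R(3,\ell)$.
\end{cor}

Two related problems are not resolved here. We do not determine the maximum
chromatic gap without the restriction $\alpha(G)\le 2$, and we do not answer
the question of Erd\H os and S\'os (see~\cite{ZXR}) whether $r(s+1)-r(s)$ tends
to infinity.

Our method comes from the work of \L uczak, Polcyn, and Reiher~\cite{LPR} on
Andr\'asfai's conjecture. They attach a small graph to a member of $\gF(n,s)$,
giving each new vertex a prescribed independent set as its set of old neighbours.
Extremality then forces the existence of a maximum independent set that avoids
several of the prescribed sets (see~\cite[Lemma~3.4 and Claim~5.3]{LPR}).
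We run this argument in the opposite direction. The prescribed sets are chosen
in such a way that no large independent set can avoid them, and so the
extension becomes a construction.

For a graph $G$ we write $\Nn_G(v)$, or just $\Nn(v)$, for the neighbourhood of a
vertex $v$. The \emph{clique cover number} $\theta(G)$ is the chromatic number of
the complement of $G$. By a \emph{quadrilateral} we mean a cycle of length four.
In a triangle-free graph every quadrilateral is induced.

\section{Attachments}\label{sec:attach}

All our constructions are instances of the following operation.

\begin{dfn}\label{d:attach}
	Let $G$ and $F$ be vertex-disjoint triangle-free graphs. An \emph{attachment}
	of $F$ to $G$ assigns to every $z\in V(F)$ a set $S(z)\subseteq V(G)$ such that
	\begin{enumerate}[label=\textit{(A\arabic*)}]
		\item\label{it:A1} $S(z)$ is independent in $G$ for every $z\in V(F)$;
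		\item\label{it:A2} $S(z)\cap S(z')=\vn$ for every edge $zz'\in E(F)$.
	\end{enumerate}
	The \emph{resulting graph} arises from $G\cup F$ by joining every $z\in V(F)$
	to all vertices of $S(z)$.
\end{dfn}

Condition~\ref{it:A1} excludes triangles with exactly one vertex in $F$, and
condition~\ref{it:A2} excludes triangles with exactly two vertices in $F$.
This has the following consequence.

\begin{fact}\label{f:attach}
	The graph resulting from an attachment is triangle-free. Its independent sets
	are the sets $T\cup J$, where $T$ is independent in $F$, $J$ is independent
	in $G$, and $J\cap S(z)=\vn$ for all $z\in T$. \qed
\end{fact}

In our first example a quadrilateral is attached along another quadrilateral.

\begin{lemma}\label{l:four}
	If some graph in $\gF(n,s)$ contains a quadrilateral, then
	$\gF(n+4,s+1)\ne\vn$.
\end{lemma}

\begin{proof}
	Let $abcd$ be a quadrilateral in $G\in\gF(n,s)$ and let $F$ be a new
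	quadrilateral $z_1z_2z_3z_4$. We set
	\begin{align*}
		S(z_1)&=\Nn(a)\sm\{d\}\,, & S(z_3)&=\bigl(\Nn(c)\sm \Nn(a)\bigr)\cup\{a\}\,,\\
		S(z_4)&=\Nn(d)\sm\{a\}\,, & S(z_2)&=\bigl(\Nn(b)\sm \Nn(d)\bigr)\cup\{d\}\,.
	\end{align*}
	These sets are independent. As $G$ is triangle-free, $\Nn(a)\cup\Nn(c)$ is
	disjoint from $\Nn(b)\cup\Nn(d)$. Hence the two sets
	\begin{align*}
		S(z_1)\cup S(z_3)&=\bigl(\{a\}\cup\Nn(a)\cup\Nn(c)\bigr)\sm\{d\}\,,\\
		S(z_2)\cup S(z_4)&=\bigl(\{d\}\cup\Nn(d)\cup\Nn(b)\bigr)\sm\{a\}
	\end{align*}
	are disjoint as well, and we have indeed defined an attachment.

	Consider an independent set $T\cup J$ of the resulting graph, as described in
	Fact~\ref{f:attach}. If $|T|\le 1$, then its size is at most $s+1$. Otherwise
	we may suppose by symmetry that $T=\{z_1,z_3\}$. Now $a\notin J$, and the only
	neighbour of $a$ or $c$ that can belong to $J$ is $d$. If $d\notin J$, then
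	$J\cup\{a\}$ is independent in $G$. If $d\in J$, then $c\notin J$ and
	$(J\sm\{d\})\cup\{a,c\}$ is independent in $G$. In both cases $|J|\le s-1$,
	whence $|T\cup J|\le s+1$.
\end{proof}

The largest graph with $s=2$ is the pentagon, which has no quadrilateral. This is
the source of the exceptions in Theorems~\ref{th:main} and~\ref{th:glue}.
For larger $s$ quadrilaterals are always available.

\begin{lemma}\label{l:exists}
	For every $s\ge 3$ some graph in $\gF(r(s),s)$ contains a quadrilateral.
\end{lemma}

\begin{proof}
	We argue by induction on $s$. For $s=3$ we take the Wagner graph, i.e., the
	cycle of length eight together with its four long diagonals. Now let $s\ge 4$.
	The induction hypothesis and Lemma~\ref{l:four} give $r(s)\ge r(s-1)+4$.

	Pick any $G\in\gF(r(s),s)$. We may assume that $G$ has no quadrilateral.
	Let $v$ be a vertex of minimum degree, say $\delta$, and let $H$ arise from $G$
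	by deleting $v$ and its neighbours. Then $H\in\gF(r(s)-\delta-1,s-1)$. In
	particular, $r(s)-\delta-1\le r(s-1)$ and, therefore, $\delta\ge 3$.

	Choose a neighbour $u$ of $v$ and $m=\delta-1\ge 2$ distinct vertices
	$u_1,\dots,u_m\in\Nn_G(u)\sm\{v\}$. They form an independent set of $H$.
	No two of them have a common neighbour in $H$, for together with $u$ this
	would create a quadrilateral in $G$. Let $F$ be a star with centre $y$ and
	leaves $x,z_1,\dots,z_m$, and attach it to $H$ by
	\[
		S(y)=\vn\,,\qquad S(x)=\{u_1,\dots,u_m\}\,,\qquad
		S(z_i)=\Nn_H(u_i)\cup\{u_j\colon j\ne i\}\,.
	\]
	Condition~\ref{it:A1} holds by what we have just said, and~\ref{it:A2} follows
	from $S(y)=\vn$. The resulting graph $H^+$ is triangle-free, has $r(s)$
	vertices, and contains the quadrilateral $xu_1z_2y$.

	It remains to show that every independent set $I$ of $H^+$ has size at most
	$s$. If $u_i,z_i\in I$ for some $i$, then $z_i$ is the only vertex of $F$
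	in $I$, whence $|I|\le\alpha(H)+1\le s$. Suppose next that there is no such $i$.
	Remove $x$ and $y$ from $I$, and replace every $z_i\in I$ by $u_i$. Since $xy$
	is an edge, we lose at most one vertex. The set thus obtained is independent
	in $H$, and again $|I|\le s$ follows.
\end{proof}

\section{Gluing along quadrilaterals}\label{sec:glue}

In this section we prove Theorem~\ref{th:glue}. We remove a quadrilateral from
each of the two given graphs, put some complete bipartite graphs between their
former neighbourhoods, and attach seven new vertices. Joins of this kind also
occur in~\cite[Construction~5]{ZXR}, where common neighbours are deleted in order
to prevent triangles. We cannot afford this, and the asymmetry in the
construction below serves to keep all of them.

\begin{lemma}\label{l:glue}
	If both $G\in\gF(n,s)$ and $G'\in\gF(n',t)$ contain a quadrilateral, then
	\[
		\gF(n+n'-1,s+t-1)\ne\vn\,.
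	\]
\end{lemma}

\begin{proof}
	We may assume that $G$ and $G'$ are vertex-disjoint. Let $a_1b_1a_2b_2$ be a
	quadrilateral in $G$, let $U$ be the set of the remaining vertices of $G$,
	and put
	\[
		A_i=\Nn_G(a_i)\cap U \quad\text{and}\quad B_i=\Nn_G(b_i)\cap U
		\qquad\text{for } i=1,2\,.
	\]
	These four sets are independent, and $A_1\cup A_2$ is disjoint from
	$B_1\cup B_2$. Starting from a quadrilateral in $G'$ we define
	$U'$, $A'_1$, $A'_2$, $B'_1$, $B'_2$ in the same way.

	\smallskip
	\noindent{\bf Stage A: Edges between $U$ and $U'$.}
	Let $H$ be the graph obtained from $G[U]\cup G'[U']$ by joining each set in the
	first row of the following table completely to the set below it.
	\begin{equation}\label{eq:joins}
		\begin{array}{c|c|c|c}
			A_2\sm A_1 & B_1\sm B_2 & B_1\cap B_2 & B_2\sm B_1\\ \hline
			A'_2 & B'_1\sm B'_2 & B'_1 & B'_2
		\end{array}
	\end{equation}
	The sets in the first row are mutually disjoint, so the neighbours in $U'$ of
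	any vertex in $U$ form an independent set. Read from the side of $U'$ the same
	edges are described by
	\begin{equation}\label{eq:joins2}
		\begin{array}{c|c|c|c}
			A'_2 & B'_1\sm B'_2 & B'_1\cap B'_2 & B'_2\sm B'_1\\ \hline
			A_2\sm A_1 & B_1 & B_2 & B_2\sm B_1
		\end{array}
	\end{equation}
	Thus the neighbours in $U$ of any vertex in $U'$ form an independent set, too.
	Consequently, $H$ is triangle-free.

	\smallskip
	\noindent{\bf Stage B: Seven new vertices.}
	Let $F$ arise from the complete bipartite graph with vertex classes
	$\{x_2,x_3,x_4\}$ and $\{y_1,y_2,y_3\}$ by subdividing the edge $x_2y_3$ with a
	vertex $x_1$ (see Figure~\ref{fig:F}). This graph is triangle-free, and its
	maximal independent sets are
	\begin{equation}\label{eq:indep}
		\{x_1,x_3,x_4\}\,,\quad \{x_2,x_3,x_4\}\,,\quad \{y_1,y_2,y_3\}\,,\quad
		\{x_1,y_1,y_2\}\,,\quad \{x_2,y_3\}\,.
	\end{equation}

	\begin{figure}[ht]
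	\centering
	\begin{tikzpicture}
		\coordinate (x1) at (-1.1,.9);
		\coordinate (x2) at (0,1.8);
		\coordinate (x3) at (2,1.8);
		\coordinate (x4) at (4,1.8);
		\coordinate (y3) at (0,0);
		\coordinate (y2) at (2,0);
		\coordinate (y1) at (4,0);
		\foreach \i in {3,4}{\foreach \j in {1,2,3}{\draw (x\i)--(y\j);}}
		\draw (y1)--(x2)--(y2);
		\draw[thick] (x2)--(x1)--(y3);
		\foreach \p in {x1,x2,x3,x4,y1,y2,y3}{\fill (\p) circle (2.2pt);}
		\node[left] at (x1) {$x_1$};
		\foreach \i in {2,3,4}{\node[above] at (x\i) {$x_{\i}$};}
		\foreach \j in {1,2,3}{\node[below] at (y\j) {$y_{\j}$};}
	\end{tikzpicture}
	\caption{The graph $F$ that replaces the two quadrilaterals.}
	\label{fig:F}
	\end{figure}

	We attach $F$ to $H$ by
	\begin{align*}
		S(x_1)&=A_1\cup(B'_1\sm B'_2)\,, & S(y_1)&=B_1\cup A'_2\,,\\
		S(x_2)&=(A_2\sm A_1)\cup B'_2\,, & S(y_2)&=B_2\cup A'_1\,,\\
		S(x_3)&=A_1\cup B'_2\,,          & S(y_3)&=B_2\cup A'_2\,,\\
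		S(x_4)&=A_2\cup B'_1\,.
	\end{align*}
	By~\eqref{eq:joins} there are no edges from $A_1\cup A_2$ to $B'_1\cup B'_2$,
	nor from $B_1\cup B_2$ to $A'_1\cup A'_2$. This proves~\ref{it:A1}. Every
	$S(x_i)$ is disjoint from every $S(y_j)$, and $S(x_1)$ is disjoint from
	$S(x_2)$, so~\ref{it:A2} holds as well. The resulting graph $H^+$ is therefore
	triangle-free, and it has $(n-4)+(n'-4)+7=n+n'-1$ vertices.

	\smallskip
	\noindent{\bf Stage C: Independent sets.}
	Let $I$ be an independent set of $H^+$ and put $T=I\cap V(F)$. Call a subset of
	$U\cup U'$ \emph{free} if it is disjoint from $I$. Thus $S(z)$ is free for
	every $z\in T$. Let $m\in\{0,1,2\}$ be the larger of the number of indices $i$
	for which $A_i$ is free and the number of indices $i$ for which $B_i$ is free.
	Define $m'$ analogously in terms of the sets $A'_i$ and $B'_i$.

	In $G$ we can add to $I\cap U$ either all $a_i$ for which $A_i$ is free, or all
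	$b_i$ for which $B_i$ is free, without destroying independence. Hence
	$|I\cap U|\le s-m$ and, similarly, $|I\cap U'|\le t-m'$. So the desired
	estimate $|I|\le s+t-1$ will follow from
	\begin{equation}\label{eq:goal}
		m+m'\ge |T|+1\,.
	\end{equation}

	The edges added in Stage~A have the following consequences.
	\begin{enumerate}[label=\upshape(\itshape\alph*\upshape)]
		\item\label{it:a} If $A_1$ is free, then $A_2$ or $A'_2$ is free.
		\item\label{it:b} If $B_1$ is free, then $B_2$ or $B'_2$ is free.
		\item\label{it:c} If $B'_2$ is free, then $B'_1$ or $B_1$ is free.
		\item\label{it:d} At least one of $B_2$, $B'_1$, $B'_2$ is free.
	\end{enumerate}
	Indeed, if $A_1$ is free and $A_2$ is not, then $I$ meets $A_2\sm A_1$, and the
	first column of~\eqref{eq:joins} shows that $A'_2$ is free. In the same
	way~\ref{it:b} follows from the last column of~\eqref{eq:joins}, and~\ref{it:c}
	follows from the second column of~\eqref{eq:joins2}. Finally, if $I$ meets
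	$B_2$, then one of the last two columns of~\eqref{eq:joins} applies, which
	proves~\ref{it:d}.

	We now verify~\eqref{eq:goal}. By~\eqref{eq:indep} we have $|T|\le 3$, and the
	case $T=\vn$ is covered by~\ref{it:d}.

	Suppose next that $|T|=1$. If $T=\{x_1\}$, then $A_1$ is free, so $m\ge 1$,
	and~\ref{it:a} yields $m=2$ or $m'\ge 1$. If $T=\{x_2\}$, then $B'_2$ is free,
	so $m'\ge 1$, and~\ref{it:c} yields $m'=2$ or $m\ge 1$. For each of the five
	other vertices of $F$ it is immediate that $m\ge 1$ and $m'\ge 1$.

	If $|T|=2$, then $T$ is one of the eleven non-adjacent pairs of $F$. For eight
	of them we can read off $m+m'\ge 3$ directly.
	\[
		\begin{array}{c|l}
			T & \text{free sets}\\ \hline
			\{x_3,x_4\} & A_1,\ A_2,\ B'_1,\ B'_2\\
			\{x_1,x_3\} & A_1,\ B'_1,\ B'_2\\
			\{x_1,x_4\} & A_1,\ A_2,\ B'_1\\
			\{x_2,x_3\} & A_1,\ A_2,\ B'_2
		\end{array}
		\qquad\qquad
		\begin{array}{c|l}
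			T & \text{free sets}\\ \hline
			\{y_1,y_2\} & B_1,\ B_2,\ A'_1,\ A'_2\\
			\{y_1,y_3\} & B_1,\ B_2,\ A'_2\\
			\{y_2,y_3\} & B_2,\ A'_1,\ A'_2\\
			\{x_2,x_4\} & A_2,\ B'_1,\ B'_2
		\end{array}
	\]
	Each of the three remaining pairs contains a vertex $y_j$, so that
	$m,m'\ge 1$. It thus suffices to show that $m=2$ or $m'=2$.
	\begin{itemize}
		\item If $T=\{x_1,y_1\}$, then $B_1$ and $B'_1\sm B'_2$ are free.
			By~\ref{it:b}, either both of $B_1$, $B_2$ or both of $B'_1$, $B'_2$
			are free.
		\item If $T=\{x_1,y_2\}$, then $A_1$ and $A'_1$ are free.
			By~\ref{it:a}, so is $A_2$ or $A'_2$.
		\item If $T=\{x_2,y_3\}$, then $B_2$ and $B'_2$ are free.
			By~\ref{it:c}, so is $B_1$ or $B'_1$.
	\end{itemize}

	Lastly, if $|T|=3$, then~\eqref{eq:indep} tells us that $T$ contains
	$\{x_3,x_4\}$ or $\{y_1,y_2\}$. The first row of the tables gives $m=m'=2$.
	This completes the proof of~\eqref{eq:goal}, and we have
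	$H^+\in\gF(n+n'-1,s+t-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:glue}]
	By symmetry we may assume $s\ge t$, so that $s\ge 3$. If $t=2$, then
	Lemmas~\ref{l:exists} and~\ref{l:four} yield $r(s+1)\ge r(s)+4=r(s)+r(2)-1$.
	If $t\ge 3$, then Lemma~\ref{l:exists} provides graphs in $\gF(r(s),s)$ and
	$\gF(r(t),t)$ containing quadrilaterals, and we apply Lemma~\ref{l:glue} to
	them.
\end{proof}

\section{Large chromatic number}\label{sec:chi}

We begin by translating Theorem~\ref{th:glue} into a statement about the inverse
function $h$.

\begin{lemma}\label{l:merge}
	If $n_1,n_2\ge 3$ and $(n_1,n_2)\ne(5,5)$, then
	\[
		h(n_1+n_2-1)\le h(n_1)+h(n_2)-1\,.
	\]
\end{lemma}

\begin{proof}
	Put $s=h(n_1)$ and $t=h(n_2)$. Then $s,t\ge 2$, and we have to show
	$n_1+n_2-1\le r(s+t-1)$. If $(s,t)\ne(2,2)$, this follows from $n_1\le r(s)$,
	$n_2\le r(t)$, and Theorem~\ref{th:glue}. If $s=t=2$, then $n_1,n_2\le 5$.
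	As they are not both equal to $5$, we get $n_1+n_2-1\le 8=r(3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
	Let $n=n_1+n_2$ be Ramsey-perfect, where $n_1,n_2\ge 5$ and
	$h(n)=h(n_1)+h(n_2)$. If $n\ne 10$, then Lemma~\ref{l:merge} yields
	$h(n-1)<h(n)$. But this means that $n$ is of the form $R(3,\ell)$, contrary to
	the definition of Ramsey-perfect numbers. The second assertion now follows
	from~\eqref{eq:gap}.
\end{proof}

For $n\ge 2k+3$ the next lemma is the lower bound of~\cite{BFJ}, stated for
complements. The argument given there does not depend on this restriction, and we
include it for completeness. It relies on the following immediate consequences
of~\eqref{eq:q}:
\begin{equation}\label{eq:sub}
	q(k+\ell)\le q(k)+q(\ell)\,,\qquad q(1)=q(2)=1\,,\qquad q(k)\le h(2k+1)-1\,.
\end{equation}

\begin{lemma}\label{l:lower}
	If $k\ge 0$ and $G$ is a graph on $n$ vertices with $\theta(G)\ge n-k$, then
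	\[
		\alpha(G)\ge n-2k+q(k)\,.
	\]
\end{lemma}

\begin{proof}
	We use induction on $k$. For $k=0$ the graph has no edges and the claim is
	clear. Let $k\ge 1$. If $\theta(G)>n-k$, then the induction hypothesis gives
	$\alpha(G)\ge n-2k+2+q(k-1)$, which by~\eqref{eq:sub} is more than enough.
	So we may suppose $\theta(G)=n-k$.

	If $G$ contains a triangle $D$, then $k\ge 2$ and
	$\theta(G-D)\ge (n-3)-(k-2)$. Hence
	\[
		\alpha(G)\ge\alpha(G-D)\ge n-2k+1+q(k-2)\ge n-2k+q(k)\,.
	\]

	If $G$ is triangle-free, then $k$ is the size of a largest matching in $G$.
	By the Tutte--Berge formula (see~\cite{LP}) there is a set $X\subseteq V(G)$
	such that $k=|X|+k_1+\dots+k_m$, where $n_1,\dots,n_m$ are the orders of the
	components of $G-X$ and $k_i=\lfloor n_i/2\rfloor$. For every $i$ we have
	\[
		h(n_i)\ge n_i-2k_i+q(k_i)\,.
	\]
	For odd $n_i$ this is the last estimate in~\eqref{eq:sub}, and for even $n_i$
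	we use in addition that $h(n_i)\ge h(n_i+1)-1$. Summing over the components and
	taking $q(|X|)\le |X|$ into account we obtain
	\begin{align*}
		\alpha(G)\ge\sum_{i=1}^m h(n_i)
		&\ge (n-|X|)-2(k-|X|)+\sum_{i=1}^m q(k_i)\\
		&= n-2k+|X|+\sum_{i=1}^m q(k_i)\ge n-2k+q(k)\,. \qedhere
	\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
	We start with Conjecture~\ref{c:1}, which is trivial for $k=0$. Given $k\ge 1$,
	choose a partition $k=k_1+\dots+k_m$ attaining the minimum in~\eqref{eq:q} such
	that $m$ is as small as possible. If $m=1$ we are done, so assume $m\ge 2$.

	For $i\ne j$ with $(k_i,k_j)\ne(2,2)$ Lemma~\ref{l:merge} yields
	\[
		h\bigl(2(k_i+k_j)+1\bigr)-1\le\bigl(h(2k_i+1)-1\bigr)+\bigl(h(2k_j+1)-1\bigr)\,.
	\]
	So we could replace $k_i$ and $k_j$ by their sum, contrary to the minimality
	of $m$. This shows $k_1=\dots=k_m=2$. Because of $h(13)-1=3=3(h(5)-1)$, three
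	such parts could be replaced by a single part equal to $6$. Therefore $m=2$ and
	$k=4$, which proves the conjecture.

	Now let $k\ne 4$ and $n\ge 2k+1$. Applying Lemma~\ref{l:lower} to complements
	we get
	\[
		Q(n,n-k)\ge n-2k+q(k)=n-2k-1+h(2k+1)\,.
	\]
	For the opposite inequality take a triangle-free graph on $2k+1$ vertices with
	independence number $h(2k+1)$ and add $n-2k-1$ isolated vertices. The graph $G$
	obtained in this way satisfies
	\[
		\alpha(G)=n-2k-1+h(2k+1)
		\quad\text{and}\quad
		\theta(G)\ge (k+1)+(n-2k-1)=n-k\,.
	\]
	Adding an edge lowers the clique cover number by at most one and does not raise
	the independence number. So by adding edges we can reach a graph whose clique
	cover number is exactly $n-k$. Its complement has chromatic number $n-k$ and
	clique number at most $n-2k-1+h(2k+1)$.
\end{proof}

\end{document}
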